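\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\PP{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cO{\mathcal O}
\newcommand\cX{\mathcal X}
\newcommand\sfE{\mathsf E}
\newcommand\ev{\operatorname{ev}}
\newcommand\per{\operatorname{per}}
\newcommand\virt{\mathrm{virt}}

\title[A positive recursion for blow-ups of the plane]{A positive recursion for rational curves on blow-ups of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a recursion with only non-negative terms for the genus zero Gromov--Witten invariants of the projective plane blown up at any number of points. It is a quadratic recursion on the roots of a Kac--Moody algebra of type $\sfE_k$, and it starts from the simple roots. As an application, we show that these invariants, divided by the factorial of the anticanonical degree, have an exponential growth rate, and that this rate is a concave function of the curve class.
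\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the result}

Let $X_k$ be the blow-up of the complex projective plane at $k$ general points, with hyperplane class $H$ and exceptional classes $E_1,\dots,E_k$. We write $(d;m_1,\dots,m_k)$ for the class $\beta=dH-\sum_i m_iE_i$, and we set
\[ n(\beta)=-K_{X_k}\cdot\beta=3d-\sum_i m_i\,.\]
For $n(\beta)\geqslant 1$, let $N_\beta$ be the genus zero Gromov--Witten invariant of class $\beta$ with $n(\beta)-1$ point insertions. It is the virtual number of rational plane curves of degree $d$ that have multiplicities $m_1,\dots,m_k$ at $k$ general points and pass through $n(\beta)-1$ further general points. Appending a multiplicity $0$ does not change $N_\beta$, so we always assume $k\geqslant 4$.

The problem considered here is to compute all the $N_\beta$, for arbitrary $k$, by a recursion free of cancellations. The solution lives on the lattice $Q_k$ of classes with $n=0$, which is the root lattice of the Kac--Moody algebra of type $\sfE_k$. To a class $\beta$ with $n=n(\beta)\geqslant 1$ we attach
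\[ \beta^+=(d;m_1,\dots,m_k,\underbrace{1,\dots,1}_{n})\in Q_{k+n}\,.\]
A class is called \emph{reduced} if
\[ d>0\,,\qquad m_1\geqslant\dots\geqslant m_k\geqslant 0\,,\qquad d\geqslant m_1+m_2+m_3\,.\]
The positive imaginary roots are the translates of the reduced classes of $Q_k$ by the Weyl group. In Section \ref{sec_family} we define a rational number $c_\gamma$ for every non-zero $\gamma\in Q_k$. It is unchanged when a multiplicity $0$ is appended to $\gamma$.

\begin{thm}\label{thm_main}
We have $N_\beta=c_{\beta^+}$ whenever $n(\beta)\geqslant 1$. The numbers $c_\gamma$ have the following properties, which determine them by induction on the height of $\gamma$.
\begin{enumerate}[(i)]
\item We have $c_\gamma>0$ if $\gamma$ is a positive integer multiple of a positive root, and $c_\gamma=0$ otherwise.
\item If $\alpha$ is a positive real root and $l\geqslant 1$, then $c_{l\alpha}=l^{-5}$. On the positive imaginary roots, $c_\gamma$ is invariant under the Weyl group.
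\item Let $\gamma=(d;m_1,\dots,m_{k-2},a,b)\in Q_k$ be reduced, with $b>0$. Then
\begin{equation}\label{eq_rec}
c_\gamma=\frac{\displaystyle\sum_{\gamma_1+\gamma_2=\gamma}(\gamma_1\cdot\gamma_2)\,(a_1b_2-a_2b_1)^4\,c_{\gamma_1}c_{\gamma_2}}
{2b\,\big((a+b)^4+(k-11)\,a\,(a^3+b^3)\big)}\,.
\end{equation}
The sum is over ordered pairs of non-zero classes of $Q_k$, and $a_i,b_i$ are the last two multiplicities of $\gamma_i$. Every term of the sum is non-negative, and the denominator is positive.
\end{enumerate}
\end{thm}

\textbf{Example:} For plane quartics we have $\beta^+=(4;1^{12})$, and \eqref{eq_rec} reads
\[ 620=\frac{3240+1008+3840+3072}{18}\,.\]
The four terms are described in Section \ref{sec_quartics}.

A recursion without signs gives lower bounds, and we use this to study the growth of $N_\beta$. In Section \ref{sec_growth} we define an open convex cone $\cC_k\subset H_2(X_k,\R)$. It is invariant under the Weyl group and contains every ample class of positive anticanonical degree.

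\begin{thm}\label{thm_growth}
There is a function $\varphi\colon\cC_k\to\R$ that is concave, homogeneous of degree one and invariant under the Weyl group, such that
\[ \log N_\beta=\log\big(n(\beta)!\big)+\varphi(\beta)+o(H\cdot\beta)\]
when the integral class $\beta$ tends to infinity and the ray $\R_{>0}\beta$ converges to a ray of $\cC_k$. Moreover, for every integral $\beta\in\cC_k$,
\[ 0<N_\beta\leqslant 32\,k\,n(\beta)\,n(\beta)!\;e^{\varphi(\beta)}\,.\]
\end{thm}

\subsection{Origin of the problem}

G\"ottsche and Pandharipande \cite{GP} determined all the $N_\beta$ from the WDVV equations of $X_k$, extending the work of Kontsevich and Manin \cite{KM}. They proved by a geometric argument that $N_\beta\geqslant 0$, but their two recursions have terms of both signs. Formulas modelled on that of Caporaso and Harris \cite{CH}, valid in every genus, were found by Vakil \cite{Vakil}, Shoval and Shustin \cite{SS} and Brugall\'e \cite{Brugalle}. They reach $k=8$. Parker \cite{Parker} gave a tropical recursion for every $k$ and every genus. It passes through virtual relative invariants, and we know of no cancellation-free form of it. To our knowledge, Theorem \ref{thm_main} is the first recursion with non-negative terms that is valid for all $k$.

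The difficulty of analysing the known recursions for large $k$ was pointed out by Itenberg, Kharlamov and Shustin \cite{IKS}. By a symplectic construction, they proved that
\begin{equation}\label{eq_IKS}
\log N_{j\beta}=n(\beta)\,j\log j+O(j)\qquad\text{if } N_\beta\neq 0 \text{ and } n(\beta)>2\,,
\end{equation}
with variants for $n(\beta)\leqslant 2$. They deduced the same asymptotics for every ample class when $k\leqslant 9$. Theorem \ref{thm_growth} removes the restriction on $k$ and shows that the term $O(j)$ is asymptotically linear in $j$. For the plane itself much finer asymptotics are known, see \cite{DFI} and \cite{GTX}.

\subsection{Technical content}

We place the $k$ multiple points and the point conditions on a smooth cubic $D$. We blow them up, together with the last point where the curve meets $D$. The curves of class $\beta^+$ are then disjoint from $D$, and they exist only when the centres satisfy a linear relation in the group law of $D$.

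We let all the centres move on $D$. This gives a smooth projective family $\cX$ of surfaces over an abelian variety, and the numbers $c_\gamma$ are Gromov--Witten invariants of $\cX$. Two facts make the WDVV equations of $\cX$ useful. First, a curve disjoint from $D$ can only break into curves disjoint from $D$, so the equations close up on the classes with $n=0$. Second, the cycle swept out by such curves misses a section of the family, and this determines its cohomology class up to the single factor $c_\gamma$. Positivity then follows from elementary properties of root systems.

\subsection{Relation with other works}

The exchange of a point condition for a blow-up is property (P5) of \cite{GP}. According to \cite{GP}, the specialization of the points to a smooth cubic is due to Koll\'ar and to Caporaso and Harris. Bousseau \cite{Bousseau} moves point conditions onto a component of an anticanonical divisor and blows them up, in order to obtain a log Calabi--Yau count. We apply this device to a smooth anticanonical curve and to all the intersection points.

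The numbers $c_\gamma$ are analogues, for the complement of $D$, of the counts of curves in families of K3 surfaces studied in \cite{BL} and \cite{MP}. Formula \eqref{eq_rec} has the shape of Peterson's recursion for root multiplicities \cite[Exercise 11.11]{Kac}. The latter has no quartic weight, and it has $l^{-1}$ in place of $l^{-5}$.

Our results concern complex virtual counts. They do not decide the cases of enumerativity left open in \cite{GP}, nor the conjecture of \cite{IKS} on Welschinger invariants.

\subsection{Notations}

Cohomology and Chow groups have rational coefficients. On a smooth projective variety we identify homology and cohomology by Poincar\'e duality. The symbols $H$ and $E_i$ always denote total transforms, whereas $D$ also denotes the strict transforms of the cubic. Exponents in a list of multiplicities indicate repetition.

\subsection{Plan of the paper}

In Section \ref{sec_main} we define $c_\gamma$ and state Theorem \ref{thm_identity}, a family of identities that contains \eqref{eq_rec}. Section \ref{sec_properties} compares $c_\gamma$ with $N_\beta$ and establishes its symmetries and initial values. Theorem \ref{thm_identity} is proved in Section \ref{sec_wdvv}, Theorem \ref{thm_main} in Section \ref{sec_end}, and Theorem \ref{thm_growth} in Section \ref{sec_growth}. Section \ref{sec_examples} contains numerical examples.

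\section{Main result}\label{sec_main}

\subsection{Basics on the root system}\label{sec_roots}

Let $\Lambda_k=\Z H\oplus\bigoplus_{i=1}^k\Z E_i$, with its intersection form. The sublattice $Q_k=\{\gamma\mid n(\gamma)=0\}$ has the basis of \emph{simple roots}
\[ \alpha_0=H-E_1-E_2-E_3\,,\qquad \alpha_i=E_i-E_{i+1}\quad(1\leqslant i\leqslant k-1)\,.\]
A class $\gamma=(d;m_1,\dots,m_k)\in Q_k$ is determined by its multiplicities, and
\begin{equation}\label{eq_coords}
\gamma=d\alpha_0+(d-m_1)\alpha_1+(2d-m_1-m_2)\alpha_2+\sum_{i=3}^{k-1}(m_{i+1}+\dots+m_k)\alpha_i\,.
\end{equation}
The \emph{height} of $\gamma$ is the sum of these coefficients. The Weyl group $W_k$ is generated by the reflections $s_i(\beta)=\beta+(\beta\cdot\alpha_i)\alpha_i$ of $\Lambda_k$. For $i\geqslant 1$, the reflection $s_i$ exchanges $m_i$ and $m_{i+1}$. The reflection $s_0$ is the Cremona transformation, and it replaces $d$ by $2d-m_1-m_2-m_3$.

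By a \emph{root} we mean a root of the Kac--Moody algebra with Cartan matrix $(-\alpha_i\cdot\alpha_j)$. We use the following facts from \cite[\S 1.3, Lemma 3.7, \S\S 5.1--5.4]{Kac}, where the bilinear form has the opposite sign.
\begin{enumerate}
\item[(R1)] The reflection $s_i$ permutes the positive roots other than $\alpha_i$. A positive root that is not simple is the sum of a simple root and a positive root.
\item[(R2)] The real roots are the $W_k$-translates of the simple roots. If a positive real root is not simple, then some $s_i$ lowers its height.
\item[(R3)] The positive imaginary roots are the $W_k$-translates of the non-zero classes $\gamma\in\sum_i\Z_{\geqslant0}\alpha_i$ that have connected support and satisfy $\gamma\cdot\alpha_i\geqslant 0$ for all $i$.
\end{enumerate}

If $\gamma\in Q_k$ is reduced and has exactly $r$ non-zero multiplicities, then
\begin{equation}\label{eq_nine}
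3d=\sum_i m_i\leqslant \frac{\max(r,3)}{3}\,(m_1+m_2+m_3)\leqslant\frac{\max(r,3)}{3}\,d\,.
\end{equation}
Hence $r\geqslant 9$, and if $r=9$ the nine multiplicities are equal. It now follows from \eqref{eq_coords} that the classes $\gamma$ described in (R3) are exactly the reduced classes of $Q_k$. In particular, a positive integer multiple of a positive imaginary root is again a positive imaginary root.

\subsection{The family of surfaces}\label{sec_family}

Fix a smooth cubic $D\subset\PP^2$, with a flex $o$ as origin of the group law. Let $B=D^k$, with coordinates $p_1,\dots,p_k$. We start from $\cX_0=\PP^2\times B$ and its divisor $\cD_0=D\times B$. For $1\leqslant i\leqslant k$, let
\[ \sigma_i\colon B\to\cD_{i-1}\simeq D\times B\]
be the graph of $p_i$. Let $\cX_i$ be the blow-up of $\cX_{i-1}$ along $\sigma_i(B)$, and let $\cD_i\simeq D\times B$ be the strict transform of $\cD_{i-1}$. We set $\cX=\cX_k$ and $\cD=\cD_k$.

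The variety $\cX$ is smooth and projective of dimension $k+2$, and $\cD$ is an anticanonical divisor. The projection $\pi\colon\cX\to B$ is smooth, and its fibres are deformation equivalent to $X_k$. The classes $H$ and $E_i$ are defined on $\cX$, and $E_i$ restricts on $\cD$ to the graph of $p_i$. So an element of $\Lambda_k$ can be regarded either as a divisor class on $\cX$ or as a curve class in a fibre. The map $\Lambda_k\to H_2(\cX,\Z)$ is injective.

For a non-zero $\gamma=(d;m_1,\dots,m_k)\in Q_k$, consider the surjective homomorphism
\[ \per_\gamma\colon B\to D\,,\qquad (p_1,\dots,p_k)\mapsto\sum_i m_ip_i\,.\]
Its kernel $B_\gamma$ is a smooth divisor. The components of $B_\gamma$ are translates of one another, so they have the same cohomology class. If $B_\gamma$ and $B_{\gamma'}$ share a component, then $\gamma$ and $\gamma'$ are proportional.

\begin{lem}\label{lem_disjoint}
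A non-constant genus zero stable map to $\cX$ lies in a fibre of $\pi$, and its class $\gamma\in\Lambda_k$ satisfies $n(\gamma)\geqslant 0$. If $n(\gamma)=0$, then its image is disjoint from $\cD$ and lies over a point of $B_\gamma$.
\end{lem}

\begin{proof}
Neither $B$ nor $D$ contains a rational curve. So the map lies in a fibre, and no component is mapped onto $D$. Hence $n(\gamma)=D\cdot\gamma\geqslant 0$, with equality only if the image misses $D$. In that case $\gamma$ restricts to the trivial line bundle on $D$. This restriction is $\cO_D(3d\,o-\sum_i m_ip_i)$, which is trivial exactly when $\per_\gamma=0$.
\end{proof}

For non-zero $\gamma\in Q_k$, the moduli space $M_\gamma=\overline M_{0,0}(\cX,\gamma)$ has virtual dimension $k-1$. By Lemma \ref{lem_disjoint}, its projection $\rho\colon M_\gamma\to B$ has image in $B_\gamma$. Therefore
\begin{equation}\label{eq_eA}
\rho_*[M_\gamma]^\virt=\sum_A e_A\,[A]\in A_{k-1}(B_\gamma)\,,
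\end{equation}
where $A$ runs over the components of $B_\gamma$ and $e_A\in\Q$. We define $c_\gamma$ to be the average of the $e_A$. Equivalently,
\[ \rho_*[M_\gamma]^\virt=c_\gamma\,[B_\gamma]\qquad\text{in } H^2(B)\,.\]

The tangent bundle of $B$ is trivial and the genus is zero, so $[M_\gamma]^\virt$ is also the virtual class for the obstruction theory relative to $B$. It is therefore compatible with base change \cite[\S 7]{BF}. In particular, if $T\subset B$ is an elliptic curve and $\cX_T=\pi^{-1}(T)$, then
\begin{equation}\label{eq_test}
\deg\,[\overline M_{0,0}(\cX_T,\gamma)]^\virt=c_\gamma\,(T\cdot B_\gamma)\,.
\end{equation}

\subsection{Statement of the main identity}

For $\gamma=(d;m_1,\dots,m_k)$ and $x\in\Z^k$, we set $\langle x,\gamma\rangle=\sum_i m_ix_i$ and
\begin{multline*}
P_\gamma(x)=\Big(\sum_i x_i^2\Big)\Big(\sum_i m_ix_i^2\Big)+\sum_i(3d-9m_i)\,x_i^4\\
-\sum_{j<i}\big((m_j-m_i)x_i^2+2m_ix_ix_j\big)(x_i-x_j)^2\,.
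\end{multline*}

\begin{thm}\label{thm_identity}
Let $\gamma\in Q_k$ be non-zero, and let $x\in\Z^k$ satisfy $\langle x,\gamma\rangle=0$. Then
\begin{equation}\label{eq_identity}
P_\gamma(x)\,c_\gamma=\frac12\sum_{\gamma_1+\gamma_2=\gamma}(\gamma_1\cdot\gamma_2)\,\langle x,\gamma_1\rangle^4\,c_{\gamma_1}c_{\gamma_2}\,,
\end{equation}
where the sum is over ordered pairs of non-zero classes of $Q_k$.
\end{thm}

As $\cX$ is projective, only finitely many terms of the sum are non-zero.

\section{Point conditions, reflections and initial values}\label{sec_properties}

\subsection{Statement}

\begin{prop}\label{prop_properties}
Let $\gamma=(d;m_1,\dots,m_k)\in Q_k$ be non-zero.
\begin{enumerate}[(a)]
\item The number $c_\gamma$ is unchanged when a multiplicity $0$ is appended.
\item If $\beta\in\Lambda_k$ and $n(\beta)\geqslant 1$, then $N_\beta=c_{\beta^+}$.
\item If $\gamma$ is not proportional to $\alpha_i$, then $c_{s_i\gamma}=c_\gamma$.
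\item If $c_\gamma\neq0$, then either $\gamma=l(E_i-E_j)$ with $i<j$ and $l\geqslant1$, or $d>0$ and all $m_i\geqslant 0$.
\item If $\alpha$ is a positive real root and $l\geqslant 1$, then $c_{l\alpha}=l^{-5}$.
\end{enumerate}
\end{prop}

\subsection{Exchange of point conditions with blow-ups}

\begin{proof}[Proof of (a)]
In the family with $k+1$ centres, the last exceptional curve of each fibre is irreducible and meets $D$. By Lemma \ref{lem_disjoint}, it is not contained in the image of a stable map of class $\gamma$. As $\gamma\cdot E_{k+1}=0$, it is disjoint from this image.

The complement of $\cD\cup E_{k+1}$ in the family with $k+1$ centres is $(\cX\setminus\cD)\times D$. So the new moduli space is $M_\gamma\times D$, with virtual class $[M_\gamma]^\virt\times[D]$. The new kernel is $B_\gamma\times D$, and the coefficients $e_A$ are unchanged.
\end{proof}

\begin{proof}[Proof of (b)]
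If $n(\beta)\geqslant 2$, then appending a multiplicity $1$ to $\beta$ does not change $N_\beta$, by \cite[\S 3, (P5)]{GP}. It does not change $\beta^+$ either. After renaming $k$, we may thus assume that $\beta\in\Lambda_{k-1}$, $n(\beta)=1$ and $\gamma=\beta^+=\beta-E_k$.

Fix very general points $p_1,\dots,p_{k-1}\in D$, and let $S$ be the blow-up of $\PP^2$ at these points. They satisfy no linear relation in $D$, so every curve on $S$ meets $D$. Let $T\simeq D$ be the curve of $B$ along which only $p_k$ varies. Then $T\cdot B_\gamma=1$, and $\cX_T$ is the blow-up of $S\times D$ along the diagonal $\Delta\subset D\times D$. Set
\[ M=\overline M_{0,0}(S,\beta)\,,\qquad M'=\overline M_{0,0}(\cX_T,\gamma)\,.\]
By deformation invariance and \eqref{eq_test}, the virtual classes of $M$ and $M'$ have degrees $N_\beta$ and $c_\gamma$.

For a stable map in $M$, every non-contracted component has positive intersection with $D$, and the total intersection is $1$. So there is only one such component, and it is birational onto its image. By stability, the domain is $\PP^1$. Rational curves that move in a covering family of $S$ have anticanonical degree at least $2$. Hence $M$ is a finite scheme.

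A stable map in $M'$ avoids $\cD$, so none of its components is mapped onto $E_k$. Composition with $\cX_T\to S$ therefore defines a morphism $M'\to M$. We construct its inverse. Let $f\colon C\to S$ be a family of stable maps of class $\beta$ over a scheme $V$. The relative Cartier divisor $f^*D$ has degree $1$, so it is the image of a section $z\colon V\to C$. Put $t=f\circ z\colon V\to D$, and consider
\[ (f,t)\colon C\to S\times D\,.\]
The scheme-theoretic preimage of $\Delta$ contains $z(V)$ and is contained in $f^*D$. So it equals the Cartier divisor $z(V)$. Hence $(f,t)$ lifts uniquely to $\cX_T$, and the lift has class $\gamma$.

Conversely, consider a family in $M'$, with projection $(f,t)$ to $S\times D$. It avoids $\cD$, so $f^*D$ is the pull-back of $E_k$, that is, the preimage of $\Delta$. This forces $t=f\circ z$. Thus $M'\simeq M$. Both spaces have dimension and virtual dimension zero, so both virtual classes equal the fundamental class.
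\end{proof}

\subsection{Reflections}

For an open subset $U\subset B$, the restriction of $M_\gamma$ and of its virtual class over $U$ depends only on the family $\pi^{-1}(U)\to U$ and the class $\gamma$. In particular, $e_A$ depends only on the family near the generic point of $A$.

\begin{proof}[Proof of (c)]
Assume first that $i\geqslant 1$, and let $U=\{p_i\neq p_{i+1}\}$, the complement of $B_{\alpha_i}$. Over $U$ the $i$-th and $(i+1)$-th centres are disjoint, so they can be blown up in either order. The exchange of $p_i$ and $p_{i+1}$ therefore lifts to an automorphism of $\pi^{-1}(U)$ that acts on $\Lambda_k$ by $s_i$. By hypothesis, $U$ contains the generic points of $B_\gamma$ and $B_{s_i\gamma}$. Hence $c_{s_i\gamma}=c_\gamma$.

Now let $i=0$. The classes $E_1-E_2$, $E_1-E_3$ and $E_2-E_3$ are fixed by $s_0$, so we may assume that $\gamma$ is proportional to none of them. Let $U$ be the open set where $p_1,p_2,p_3$ are distinct and not collinear. It contains the generic points of $B_\gamma$.

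We pull back the family by the isogeny $g\colon B\to B$, $t\mapsto 3t$. We write $p_j=3t_j$ and $e=t_1+t_2+t_3$. Over $g^{-1}(U)$, the linear system $|2H-E_1-E_2-E_3|$ on the fibres of $\cX_3$ contracts the three lines joining $p_1,p_2,p_3$, and maps each fibre to a new plane. The three lines meet $D$ at $-p_2-p_3$, $-p_1-p_3$ and $-p_1-p_2$.

The curve $D$ is embedded in the new plane by the complete linear system of $\cO_D(6o-p_1-p_2-p_3)$. This bundle is the pull-back of $\cO_D(3o)$ by the translation $p\mapsto p+e$. So there is a unique identification of the new plane with $\PP^2$ under which the embedding of $D$ is this translation. These identifications vary algebraically with $t$.

We conclude that, over $g^{-1}(U)$, the family $g^*\cX$ is isomorphic to $g'^*\cX$, where
\[ g'(t)=(e-p_2-p_3,\ e-p_1-p_3,\ e-p_1-p_2,\ p_4+e,\ \dots,\ p_k+e)\,,\]
and the isomorphism acts on $\Lambda_k$ by $s_0$. Line bundles of degree zero on $D$ are invariant under translation, so
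\[ \per_{s_0\gamma'}\circ g'=\per_{\gamma'}\circ g\qquad\text{for all }\gamma'\in Q_k\,.\]
It follows that $g'$ has finite kernel, so it is an isogeny. It also follows that $g^{-1}(B_\gamma)$ and $g'^{-1}(B_{s_0\gamma})$ are the same divisor $B'$.

By base change, the divisors $g^*\rho_*[M_\gamma]^\virt$ and $g'^*\rho_*[M_{s_0\gamma}]^\virt$ agree on $g^{-1}(U)$. This open set contains the generic points of $B'$, so the two divisors are equal. Their classes are $c_\gamma[B']$ and $c_{s_0\gamma}[B']$.
\end{proof}

\subsection{Support and initial values}

All the centres lie on the smooth curve $D$. So in any fibre of $\pi$, an irreducible curve of degree $0$ has class $E_i$, or class $E_i-E_j$ with $i<j$. The curves of the first kind meet $D$. A curve of the second kind can exist only if $p_i=p_j$.

\begin{proof}[Proof of (d)]
If $c_\gamma\neq 0$, then $M_\gamma$ surjects onto some component $A$ of $B_\gamma$. Suppose that $\gamma=l(E_i-E_j)$ with $i<j$. By the remark above and Lemma \ref{lem_disjoint}, $\gamma$ is a non-negative combination of simple roots, so $l\geqslant 1$.

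In every other case, the points $p_1,\dots,p_k$ are distinct at a general point of $A$. In the corresponding fibre each $E_i$ is irreducible and meets $D$, so it is not contained in the image of the stable map. Hence $m_i=\gamma\cdot E_i\geqslant 0$, and $3d=\sum_i m_i>0$.
\end{proof}

\begin{proof}[Proof of (e)]
By (c) and (R2), we may assume that $\alpha$ is simple. Since $s_3\alpha_0=\alpha_0+\alpha_3=s_0\alpha_3$, we may further assume that $\alpha=\alpha_i$ with $i\geqslant 1$.

Let $T\simeq D$ be the curve of $B$ along which $p_{i+1}$ varies, the other points being fixed and general. Then $T\cdot B_{l\alpha}=l^2$. Among the $l^2$ points of $T\cap B_{l\alpha}$, two centres coincide only at $p_{i+1}=p_i$. So the stable maps to $\cX_T$ of class $l\alpha$ are the degree $l$ covers of a single smooth rational curve $C$ of class $\alpha$.

The surface $E_i\subset\cX_T$ is a $\PP^1$-bundle over $T$, blown up at the point where $\sigma_{i+1}$ crosses it transversally. The curve $C$ is the strict transform of the fibre through this point, so its normal bundle in $E_i$ is $\cO(-1)$. Since $E_i\cdot C=-1$, its normal bundle in $\cX_T$ is $\cO(-1)^{\oplus 2}$. By the Aspinwall--Morrison formula \cite{Manin}, the degree $l$ covers of such a curve contribute $l^{-3}$. Now \eqref{eq_test} gives $l^2c_{l\alpha}=l^{-3}$.
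\end{proof}

\section{Associativity in the family}\label{sec_wdvv}

\subsection{Summary of the proof of Theorem \ref{thm_identity}}

In Section \ref{sec_swept} we compute the class swept out by the curves of class $\gamma$. In Section \ref{sec_assoc} we insert it into the WDVV equations of $\cX$, and obtain a relation in $H^4(B)$. In Section \ref{sec_numbers} we evaluate this relation on an abelian surface.

\subsection{The class swept out by the curves}\label{sec_swept}

For non-zero $\gamma\in Q_k$, set
\[ Z_\gamma=\ev_*[\overline M_{0,1}(\cX,\gamma)]^\virt\in H^4(\cX)\,.\]
Let $\theta_i\in H^2(B)$ be the class of $\{p_i=o\}$, and set
\[ \tilde\gamma=\gamma+\sum_i m_i\,\pi^*\theta_i\in H^2(\cX)\,.\]
On the section $\{o\}\times B\subset\cD$, the class $H$ restricts to $0$ and $E_i$ restricts to $\theta_i$. So $\tilde\gamma$ restricts to $0$ on this section.

\begin{lem}\label{lem_swept}
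We have $Z_\gamma=c_\gamma\,\pi^*[B_\gamma]\cdot\tilde\gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_disjoint}, the class $Z_\gamma$ is represented by a $k$-dimensional cycle whose support lies in $\pi^{-1}(B_\gamma)$ and misses $\cD$. Let $A$ be a component of $B_\gamma$. The part of the cycle over $A$ is a $\Q$-divisor $Z_A$ on the smooth variety $\cX_A=\pi^{-1}(A)$. By the blow-up formula,
\[ H^2(\cX_A)=(\Lambda_k\otimes\Q)\oplus\pi^*H^2(A)\,.\]
So a class in $H^2(\cX_A)$ is determined by its restrictions to a fibre and to a section.

The virtual class of $\overline M_{0,1}(\cX,\gamma)$ is the flat pull-back of $[M_\gamma]^\virt$ to the universal curve. Hence, by \eqref{eq_eA},
\[ \pi_*(\eta\cdot Z_A)=(\eta\cdot\gamma)\,e_A\,[A]\qquad\text{for all }\eta\in\Lambda_k\,.\]
This means that $[Z_A]$ restricts to $e_A\gamma$ on a fibre. It restricts to $0$ on the section $\{o\}\times A$, because $Z_A$ misses $\cD$. Therefore $[Z_A]=e_A\,\tilde\gamma|_{\cX_A}$. Pushing forward to $\cX$ and summing over $A$ gives the lemma.
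\end{proof}

\subsection{The WDVV relation}\label{sec_assoc}

\begin{lem}\label{lem_wdvv}
Let $\gamma\in Q_k$ be non-zero, and let $\xi\in\Lambda_k$ satisfy $\xi\cdot\gamma=0$. Then, in $H^4(B)$,
\[ c_\gamma\,[B_\gamma]\cdot\pi_*(\xi^2\tilde\gamma)
+\frac12\sum_{\gamma_1+\gamma_2=\gamma}(\xi\cdot\gamma_1)^2(\gamma_1\cdot\gamma_2)\,c_{\gamma_1}c_{\gamma_2}\,[B_{\gamma_1}]\cdot[B_{\gamma_2}]=0\,.\]
Here $\xi^2\tilde\gamma$ is the cup product on $\cX$.
\end{lem}

\begin{proof}
Let $*$ be the small quantum product of $\cX$, and choose $\eta\in\Lambda_k$ with $\eta\cdot\gamma\neq 0$. For every class $u$ of even degree on $B$, the WDVV equations give
\[ \int_\cX(\xi*\xi)\,\big(\eta*(\eta\,\pi^*u)\big)=\int_\cX(\xi*\eta)\,\big(\xi*(\eta\,\pi^*u)\big)\,.\]
Genus zero stable maps lie in fibres, so the composition of $\pi$ with an evaluation map does not depend on the marked point. The factor $\pi^*u$ can therefore be taken out of the quantum products. By Poincar\'e duality on $B$,
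\begin{equation}\label{eq_assoc}
\pi_*\big((\xi*\xi)(\eta*\eta)\big)=\pi_*\big((\xi*\eta)(\xi*\eta)\big)\,.
\end{equation}

We extract the coefficient of the Novikov monomial $q^\gamma$. By Lemma \ref{lem_disjoint}, only classes with $n\geqslant 0$ occur in a quantum product. As $n(\gamma)=0$, only classes of $Q_k$ contribute to this coefficient. By the divisor axiom, for non-zero $\gamma'\in Q_k$ the coefficient of $q^{\gamma'}$ in $\xi*\eta$ is $(\xi\cdot\gamma')(\eta\cdot\gamma')Z_{\gamma'}$, and similarly for $\xi*\xi$ and $\eta*\eta$. Using $\xi\cdot\gamma=0$ and $\xi\cdot\gamma_2=-\xi\cdot\gamma_1$, we obtain from \eqref{eq_assoc} that
\[ (\eta\cdot\gamma)^2\,\pi_*(\xi^2Z_\gamma)
+\sum_{\gamma_1+\gamma_2=\gamma}(\xi\cdot\gamma_1)^2(\eta\cdot\gamma_2)(\eta\cdot\gamma)\,\pi_*(Z_{\gamma_1}Z_{\gamma_2})=0\,.\]
Symmetrizing in $\gamma_1$ and $\gamma_2$ replaces $\eta\cdot\gamma_2$ by $\frac12\,\eta\cdot\gamma$. We divide by $(\eta\cdot\gamma)^2$ and apply Lemma \ref{lem_swept}, noting that $\pi_*(\tilde\gamma_1\tilde\gamma_2)=\gamma_1\cdot\gamma_2$.
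\end{proof}

\subsection{End of the proof of Theorem \ref{thm_identity}}\label{sec_numbers}

For $u\in H^2(B)$ and $x\in\Z^k$, let $u(x)$ be the degree of the pull-back of $u$ by the map $D\to B$, $s\mapsto(x_1s,\dots,x_ks)$. Multiplication by $l$ on $D$ has degree $l^2$. So $\theta_i(x)=x_i^2$, and the class of $\{p_i=p_j\}$ takes the value $(x_i-x_j)^2$.

\begin{lem}\label{lem_classical}
For $\xi=\sum_i x_iE_i$, we have $\pi_*(\xi^2\tilde\gamma)(x)=-P_\gamma(x)$.
\end{lem}

\begin{proof}
Let $\mathcal N_i$ be the normal bundle of $\sigma_i(B)$ in $\cX_{i-1}$. For divisor classes $\eta,\eta'$ pulled back from $\cX_{i-1}$, the formulas for a blow-up in codimension two give
\[ \pi_*(\eta\eta'E_i)=0\,,\qquad \pi_*(\eta E_i^2)=-\sigma_i^*\eta\,,\qquad \pi_*(E_i^3)=-c_1(\mathcal N_i)\,.\]
We have $\sigma_i^*H=3\theta_i$, and $\sigma_i^*E_j=[\{p_i=p_j\}]$ for $j<i$. The normal bundle of $\sigma_i(B)$ in $\cD_{i-1}\simeq D\times B$ is trivial, so $c_1(\mathcal N_i)=\sigma_i^*(3H-\sum_{j<i}E_j)$. Hence
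\begin{gather*}
\pi_*(HE_i^2)(x)=-3x_i^2\,,\qquad \pi_*(E_jE_i^2)(x)=-(x_i-x_j)^2\quad(j<i)\,,\\
\pi_*(E_i^3)(x)=-9x_i^2+\sum_{j<i}(x_i-x_j)^2\,.
\end{gather*}
All other cubic monomials in $H,E_1,\dots,E_k$ push forward to zero.

In $\xi^2\gamma$, the coefficients of $HE_i^2$, $E_jE_i^2$ and $E_i^3$ are respectively
\[ dx_i^2\,,\qquad -m_jx_i^2-2m_ix_ix_j\,,\qquad -m_ix_i^2\,.\]
Finally, $\xi^2(\tilde\gamma-\gamma)$ contributes $-(\sum_i x_i^2)(\sum_i m_ix_i^2)$. The sum of all the contributions is $-P_\gamma(x)$.
\end{proof}

Now let $\langle x,\gamma\rangle=0$ and $\xi=\sum_i x_iE_i$. Then $\xi\cdot\gamma'=\langle x,\gamma'\rangle$ for every $\gamma'$, so Lemma \ref{lem_wdvv} applies. Choose $y\in\Z^k$ with $\langle y,\gamma\rangle\neq0$, and consider
\[ \iota\colon D\times D\to B\,,\qquad (s,t)\mapsto(x_is+y_it)_{1\leqslant i\leqslant k}\,.\]
The class $\iota^*[B_\gamma]$ is $\langle y,\gamma\rangle^2\,[D\times\{o\}]$. By Lemma \ref{lem_classical},
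\[ \int_{D\times D}\iota^*\big([B_\gamma]\cdot\pi_*(\xi^2\tilde\gamma)\big)=-\langle y,\gamma\rangle^2\,P_\gamma(x)\,.\]
For $\gamma_1+\gamma_2=\gamma$, the integral of $\iota^*([B_{\gamma_1}]\cdot[B_{\gamma_2}])$ is the degree of the endomorphism $(\per_{\gamma_1},\per_{\gamma_2})\circ\iota$ of $D\times D$. This degree is
\[ \big(\langle x,\gamma_1\rangle\langle y,\gamma_2\rangle-\langle x,\gamma_2\rangle\langle y,\gamma_1\rangle\big)^2=\langle x,\gamma_1\rangle^2\,\langle y,\gamma\rangle^2\,.\]
We pull back the relation of Lemma \ref{lem_wdvv} by $\iota$, integrate, and divide by $\langle y,\gamma\rangle^2$. The result is \eqref{eq_identity}. \qed

\section{End of the proof of Theorem \ref{thm_main}}\label{sec_end}

The equality $N_\beta=c_{\beta^+}$ and property (ii) are parts (b), (c) and (e) of Proposition \ref{prop_properties}. Let $R_+$ be the set of positive integer multiples of positive roots.

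\begin{lem}\label{lem_support}
If $c_\gamma\neq0$, then $\gamma\in R_+$.
\end{lem}

\begin{proof}
By Proposition \ref{prop_properties}(d), we have $d\geqslant 0$, and the lemma holds for $d=0$. We argue by induction on $d$. If $\gamma$ is not proportional to $\alpha_i$, then applying $s_i$ changes neither $c_\gamma$ nor, by (R1), membership in $R_+$. So for $d>0$ we may assume that $m_1\geqslant\dots\geqslant m_k\geqslant 0$. If $\gamma$ is reduced or proportional to $\alpha_0$, then $\gamma\in R_+$. Otherwise $s_0\gamma$ has smaller degree, and the induction hypothesis applies to it.
\end{proof}

\begin{lem}\label{lem_sign}
Let $\gamma\in Q_k$ be reduced, and let $\gamma=\gamma_1+\gamma_2$ with $\gamma_1,\gamma_2\in R_+$. Then $\gamma_1\cdot\gamma_2\geqslant0$. The inequality is strict if one of the $\gamma_i$ is a multiple of a real root.
\end{lem}

\begin{proof}
A reduced class pairs non-negatively with the simple roots, hence with all positive roots. If $\gamma_1=l\alpha$ with $\alpha$ a positive real root, then
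\[ \gamma_1\cdot\gamma_2=l\,(\alpha\cdot\gamma)+2l^2>0\,,\]
and likewise for $\gamma_2$. Otherwise both $\gamma_i$ are positive imaginary roots. By (R3), there is $w\in W_k$ such that $w\gamma_1$ is reduced, and $w\gamma_2$ is still a positive root. Then $\gamma_1\cdot\gamma_2=w\gamma_1\cdot w\gamma_2\geqslant0$.
\end{proof}

\begin{lem}\label{lem_leading}
Let $\gamma=(d;m_1,\dots,m_{k-2},a,b)\in Q_k$, and let $x=(0,\dots,0,b,-a)$. Then
\[ P_\gamma(x)=b\,\big((a+b)^4+(k-11)\,a\,(a^3+b^3)\big)\,.\]
This number is positive if $\gamma$ is reduced and $b>0$.
\end{lem}

\begin{proof}
We use $\sum_{j\leqslant k-2}m_j=3d-a-b$. In the last sum in the definition of $P_\gamma$, the pairs with $j\leqslant k-2$ contribute
\[ \big(3d-(k-1)a-b\big)b^4+\big(3d-a-(k-1)b\big)a^4\,,\]
and the pair $(j,i)=(k-1,k)$ contributes $a(a-2b)(a+b)^3$. So the terms containing $d$ cancel, and
\begin{align*}
P_\gamma(x)&=ab(a+b)(a^2+b^2)+\big((k-10)a+b\big)b^4\\
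&\qquad+\big((k-10)b+a\big)a^4-a(a-2b)(a+b)^3\\
&=(k-10)a^4b+4a^3b^2+6a^2b^3+(k-7)ab^4+b^5\,.
\end{align*}
This is the stated expression. Let $\gamma$ be reduced with $b>0$. If $k\geqslant 10$, the last line is visibly positive. Otherwise $k=9$ and $a=b$ by \eqref{eq_nine}, and then $P_\gamma(x)=12b^5$.
\end{proof}

For $x$ as in Lemma \ref{lem_leading}, we have $\langle x,\gamma\rangle=0$ and
\[ \langle x,\gamma_1\rangle=a_1b-b_1a=a_1b_2-a_2b_1\,.\]
So \eqref{eq_rec} is a special case of Theorem \ref{thm_identity}, and its denominator is positive.

It remains to show that $c_\gamma>0$ for $\gamma\in R_+$, and that (i)--(iii) determine $c_\gamma$. We use induction on the height, for all $k$ at once. For multiples of real roots both claims are given by (ii). Let $\gamma$ be a positive imaginary root. If $\gamma\cdot\alpha_i<0$ for some $i$, then $s_i\gamma$ has smaller height and $c_\gamma=c_{s_i\gamma}$.

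Otherwise $\gamma$ is reduced, by \eqref{eq_coords}. By Proposition \ref{prop_properties}(a) and \eqref{eq_nine}, we may delete its zero multiplicities. By Lemma \ref{lem_support}, the non-zero terms on the right of \eqref{eq_identity} involve only classes of $R_+$ of smaller height. By the induction hypothesis and Lemma \ref{lem_sign}, all these terms are non-negative, for every admissible $x$. In particular, \eqref{eq_rec} determines $c_\gamma$ and shows that $c_\gamma\geqslant0$.

By (R1), we can write $\gamma=\alpha+\gamma'$ with $\alpha$ simple and $\gamma'$ a positive root. Since $\gamma^2\geqslant0>\alpha^2$, the classes $\alpha$ and $\gamma$ are not proportional, and neither are their vectors of multiplicities. So there is $x\in\Z^k$ with $\langle x,\gamma\rangle=0$ and $\langle x,\alpha\rangle\neq0$. For this $x$, the term of \eqref{eq_identity} indexed by $(\alpha,\gamma')$ is positive, by Lemma \ref{lem_sign} and the induction hypothesis. Hence $c_\gamma\neq0$, and so $c_\gamma>0$. \qed

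\section{Growth of the invariants}\label{sec_growth}

\subsection{The cone}

Consider the set of $\beta\in\Lambda_k\otimes\R$ such that
\[ \beta^2>0\,,\qquad H\cdot\beta>0\,,\qquad n(\beta)>0\,,\qquad \beta\cdot wE_k>0\ \text{ for all }w\in W_k\,.\]
We define $\cC_k$ to be its interior. The first two conditions define one half of the positive cone. This half is convex, and it is preserved by reflections in classes of negative square. So $\cC_k$ is an open convex cone, invariant under $W_k$. The classes $wE_k$ are exceptional classes, hence effective on $X_k$. As the ample cone is open, $\cC_k$ contains every ample class with $n>0$.

Let $\beta\in\cC_k\cap\Lambda_k$. Every class in its $W_k$-orbit has positive degree and positive multiplicities. Choose one of minimal degree, with non-increasing multiplicities. It is reduced, and it remains reduced when multiplicities $1$ are appended. Since $(w\beta)^+=w(\beta^+)$ for $w\in W_k$, it follows that $\beta^+$ is a positive imaginary root. By Theorem \ref{thm_main},
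\[ N_{w\beta}=N_\beta>0\qquad\text{for all }w\in W_k\,.\]
We may therefore define
\[ \ell(\beta)=\log\frac{N_\beta}{(n(\beta)-1)!}\,.\]

\subsection{An inequality}

\begin{lem}\label{lem_super}
Let $\beta_1,\beta_2\in\cC_k\cap\Lambda_k$, and let $n=n(\beta_1+\beta_2)$. Then
\[ \ell(\beta_1+\beta_2)\geqslant\ell(\beta_1)+\ell(\beta_2)-\log(2kn^2)\,.\]
\end{lem}

\begin{proof}
Put $\beta=\beta_1+\beta_2$ and $n_i=n(\beta_i)$. Acting by $W_k$, we may assume that $\beta$ is reduced. We apply \eqref{eq_rec} to $\beta^+\in Q_{k+n}$. Here $a=b=1$, so the denominator is $4(k+n-3)$.

Let $I$ be a subset of $\{k+1,\dots,k+n\}$ with $n_1$ elements that contains $k+n-1$ but not $k+n$, and let $J$ be its complement. There are $\binom{n-2}{n_1-1}$ such subsets. Set
\[ \gamma_1=\beta_1-\sum_{i\in I}E_i\,,\qquad \gamma_2=\beta_2-\sum_{j\in J}E_j\,.\]
By Proposition \ref{prop_properties}(a)--(c), we have $c_{\gamma_i}=N_{\beta_i}$. The quartic weight of this pair is $1$. Moreover $\gamma_1\cdot\gamma_2=\beta_1\cdot\beta_2\geqslant1$, since both $\beta_i$ lie in the same half of the positive cone. All terms of \eqref{eq_rec} are non-negative, so we may keep only the pairs $(\gamma_1,\gamma_2)$ and $(\gamma_2,\gamma_1)$ of this form. This gives
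\[ N_\beta\geqslant\frac{1}{2(k+n-3)}\binom{n-2}{n_1-1}N_{\beta_1}N_{\beta_2}\,.\]
The lemma follows because $2(k+n-3)(n-1)\leqslant 2kn^2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_growth}}

We use the following form of Fekete's lemma, due to de Bruijn and Erd\H{o}s \cite{dBE}. Let $f$ be positive and increasing, with $\sum_j f(j)/j^2<\infty$. If $u_{i+j}\geqslant u_i+u_j-f(i+j)$ for all $i,j\geqslant 1$, then $u_j/j$ has a limit in $(-\infty,+\infty]$.

By Lemma \ref{lem_super}, the limit
\[ \varphi(\beta)=\lim_{j\to\infty}\frac{\ell(j\beta)}{j}\]
thus exists for every $\beta\in\cC_k\cap\Lambda_k$. It is finite: the estimate \eqref{eq_IKS}, which is \cite[Theorem 1]{IKS}, applies to $3\beta$ and gives $\ell(3j\beta)=O(j)$.

The function $\varphi$ is homogeneous and $W_k$-invariant, and it is superadditive by Lemma \ref{lem_super}. So it defines a concave function on the rational points of $\cC_k$. Such a function is locally Lipschitz, and it extends to a continuous concave function on $\cC_k$.

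\emph{Upper bound.} Let $n=n(\beta)$. For $j\geqslant 1$, Lemma \ref{lem_super} gives
\[ 2^{-j}\ell(2^j\beta)\geqslant 2^{1-j}\ell(2^{j-1}\beta)-2^{-j}\log(2k\,4^jn^2)\,.\]
Summing over $j$, we obtain
\begin{equation}\label{eq_upper}
\ell(\beta)\leqslant\varphi(\beta)+\log(32kn^2)\,.
\end{equation}
This is the inequality stated in the theorem.

\emph{Lower bound.} Let $\beta_j$ be integral classes of degrees $d_j\to\infty$, with $\beta_j/d_j\to L\in\cC_k$. Fix $\varepsilon>0$. Choose linearly independent classes $L_0,\dots,L_k\in\cC_k\cap\Lambda_k$ that span a cone containing $L$ in its interior. By continuity of $\varphi$, we can take their rays so close to that of $L$ that
\[ \varphi(L_i)\geqslant(\varphi(L)-\varepsilon)\,(H\cdot L_i)\qquad\text{for all } i\,.\]
For large $j$ we can write $\beta_j=r_j+\sum_i t_{ij}L_i$, where the $t_{ij}$ are positive integers tending to infinity with $j$, and $r_j\in\sum_i(0,1]\,L_i$. The classes $r_j$ lie in a finite subset of $\cC_k\cap\Lambda_k$. Applying Lemma \ref{lem_super} $k+1$ times, we get
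\[ \ell(\beta_j)\geqslant\sum_i\ell(t_{ij}L_i)-O(\log d_j)\geqslant(\varphi(L)-\varepsilon)\,d_j-o(d_j)\,.\]
Since $\varepsilon$ is arbitrary and $\varphi(\beta_j)/d_j\to\varphi(L)$, this estimate and \eqref{eq_upper} give $\ell(\beta_j)=\varphi(\beta_j)+o(d_j)$. \qed

\section{Examples}\label{sec_examples}

The following computations are not used in the proofs. They compare the recursion with known values. After summing over unordered pairs, \eqref{eq_rec} expresses $P\,c_\gamma$, where $P$ is the number computed in Lemma \ref{lem_leading}.

\subsection{Multiples of the cubic}

Let $\delta=(3;1^9)$ and $\gamma=l\delta$, so that $P=12l^5$. A splitting has non-zero weight only if it has the form $e\alpha+e\alpha'$, where $e$ divides $l$ and $\alpha,\alpha'$ are positive real roots with sum $(l/e)\delta$.

Modulo $\delta$, the real roots form the $240$ roots of $\sfE_8$. Each residue class contains $l/e$ possible roots $\alpha$. The intersection number is $2e^2$, and the weight is $l^4e^4(\alpha\cdot\alpha_8)^4$. The sum of $(\alpha\cdot\alpha_8)^4$ over the $240$ classes is $2\cdot2^4+112=144$. Hence
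\[ c_{l\delta}=\frac{1}{12l^5}\cdot\frac12\sum_{e\mid l}\frac le\cdot 2e^2\cdot144\,l^4e^4\cdot e^{-10}=12\sum_{e\mid l}e^{-5}\,.\]
For $l=1$ we recover the $12$ rational cubics through $8$ points.

\subsection{Plane quartics}\label{sec_quartics}

For $\gamma=(4;2,1^{10})$ we have $P=16$. Up to the order of the multiplicities, the splittings of non-zero weight are the following.
\[
\begin{array}{c|c|c|c|c|c|c}
\gamma_1&\gamma_2&\text{number}&\gamma_1\cdot\gamma_2&\text{weight}&c_{\gamma_1}c_{\gamma_2}&\text{total}\\ \hline
(1;1^3)&(3;1^9)&16&2&1&12&384\\
(1;1^3)&(3;2,1^7)&56&3&1&1&168\\
(2;1^6)&(2;1^6)&70&3&1&1&210\\
E_1-E_i&(4;3,1^9)&2&3&1&1&6\\
E_j-E_i&(4;2^2,1^8)&16&2&1&12&384\\
E_{10}-E_{11}&(4;2^2,1^8)&1&2&16&12&384
\end{array}
\]
Here $i\in\{10,11\}$ and $2\leqslant j\leqslant 9$. The sum is $1536$, so $c_\gamma=96$.

For $\gamma=(4;1^{12})$ we have $P=18$. The splittings are the following, with $i\in\{11,12\}$ and $j\leqslant 10$.
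\[
\begin{array}{c|c|c|c|c|c|c}
\gamma_1&\gamma_2&\text{number}&\gamma_1\cdot\gamma_2&\text{weight}&c_{\gamma_1}c_{\gamma_2}&\text{total}\\ \hline
(1;1^3)&(3;1^9)&90&3&1&12&3240\\
(2;1^6)&(2;1^6)&252&4&1&1&1008\\
E_j-E_i&(4;2,1^{10})&20&2&1&96&3840\\
E_{11}-E_{12}&(4;2,1^{10})&1&2&16&96&3072
\end{array}
\]
The sum is $11160=18\cdot620$.

\subsection{The rational elliptic surface}

Bryan and Leung \cite{BL} showed that
\[ \sum_{g\geqslant0}N_{E_9+g\delta}\,t^g=\prod_{j\geqslant1}(1-t^j)^{-12}=1+12t+90t^2+520t^3+\cdots\,.\]

For $g=2$ we have $\gamma=(6;2^8,1,1)$ and $P=14$. The splittings into two real roots contribute $240\cdot3$. The splitting into two cubics contributes $12^2$. The splitting $2\delta+(E_9-E_{10})$ contributes $2\cdot16\cdot c_{2\delta}=396$. The sum is $1260=14\cdot90$.

For $g=3$ we have $\gamma=(9;3^8,2,1)$ and $P=63$. In each contributing splitting, one summand lies in $Q_9$. The summands $\delta$, $2\delta$ and $3\delta$ contribute
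\[ 12\cdot90+396\cdot12+2928\cdot1=8760\,.\]
The summands $\alpha+\delta$ and $\alpha+2\delta$, with $\alpha$ a root in $Q_8$, contribute
\[ 240\,(3\cdot12+4\cdot16)=24000\,.\]
The sum is $32760=63\cdot520$.

\end{document}
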